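\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{restateA}{Theorem~\ref{thm:rooks}}
\newtheorem*{restateB}{Theorem~\ref{thm:main}}
\newtheorem*{restateC}{Theorem~\ref{thm:further}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\BD}{\mathcal{BD}}
\definecolor{rook}{RGB}{255,225,110}
\ytableausetup{centertableaux}

\begin{document}
\title[M-convexity via rook placements]{M-convexity of vexillary Grothendieck polynomials via rook placements}
\author{Claude}
\date{Autonomous unpublished manuscript}

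\begin{abstract}
We give a short proof of the theorem of Hafner, M\'esz\'aros, Setiabrata, and St.~Dizier that homogenized vexillary Grothendieck polynomials have M-convex support. We show that flagged set-valued tableaux have the same weights as unordered fillings in which the boxes with several entries are confined to one fixed rook placement. For these fillings, the exchange axiom can be checked directly. The only outside input is the tableau formula of Knutson, Miller, and Yong.
\end{abstract}

\maketitle

\section{Introduction}

Lascoux and Sch\"utzenberger \cite{LS82} attached to each $w\in S_n$ a Grothendieck polynomial $\mathfrak G_w$, which represents the structure sheaf of a Schubert variety in $K$-theory. Its terms of lowest degree form the Schubert polynomial $\mathfrak S_w$.

Fink, M\'esz\'aros, and St.~Dizier \cite{FMS18} proved that the support of $\mathfrak S_w$ is \emph{M-convex}, that is, it consists of the lattice points of an integral generalized permutahedron. Monical, Tokcan, and Yong \cite{MTY19} conjectured that $\mathfrak G_w$ has saturated Newton polytope, and a conjecture of \cite{HMMS22} predicted, more strongly, that the homogenization $\widetilde{\mathfrak G}_w$ has M-convex support. After the Grassmannian case was treated in \cite{EY17}, Hafner, M\'esz\'aros, Setiabrata, and St.~Dizier \cite{HMSS24} proved M-convexity for vexillary permutations, and Chou and Setiabrata \cite{CS25} proved it for fireworks permutations. Nguyen-Dang and Wang \cite{NDW26} have recently proved it for all permutations.

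Both of the proofs that cover the vexillary case take considerable work. The one in \cite{HMSS24} translates between bumpless pipe dreams and \emph{bubbling diagrams}, pads these diagrams to top degree, strips them down again using a theorem from \cite{Haf22}, and finishes with Schubert matroid rank functions. The one in \cite{NDW26}, which gives much more, constructs volume polynomials from globally generated bundles on Bott--Samelson towers.

We give a proof for vexillary permutations that uses only the formula for $\mathfrak G_w$ as a sum over flagged set-valued tableaux \cite{KMY09}. In each Young diagram $\lambda$ we choose a rook placement $R_\lambda$ greedily. An \emph{$R_\lambda$-filling} obeys the flag, repeats no letter in a column, and has just one letter in each box outside $R_\lambda$. Its entries need not be in any order, so its columns are independent of one another.

\begin{thm}
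\label{thm:rooks}
For any partition $\lambda$ and flag $\phi$, the flagged set-valued tableaux and the $R_\lambda$-fillings of $(\lambda,\phi)$ have the same set of weights.
\end{thm}

An alternating path argument on fillings then gives the main result.

\begin{thm}[{\cite[Theorem 1.3]{HMSS24}}]
\label{thm:main}
For vexillary $w\in S_n$, the support of $\widetilde{\mathfrak G}_w$ is M-convex, and so is the support of every homogeneous component of $\mathfrak G_w$.
\end{thm}

The other two results of \cite{HMSS24} on vexillary supports follow as well. They are not needed for Theorem~\ref{thm:main}, and we postpone their notation to Section~\ref{sec:further}.

\begin{thm}[{\cite[Theorems 1.2 and 1.1]{HMSS24}}]
\label{thm:further}
For vexillary $w\in S_n$:
\begin{enumerate}
\item the top degree component of $\mathfrak G_w$ has the same support as $\chi_D$ for some diagram $D$;
\item the support of $\mathfrak G_w$ is the set of weights of the bubbling diagrams in $\BD(w)$.
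\end{enumerate}
\end{thm}

Describing a support one column at a time goes back to \cite{FMS18}. The idea of letting one greedily chosen square per column carry all of the excess degree is due to \cite{HMSS24}: our rooks play the role of their distinguished live squares, and Theorem~\ref{thm:rooks} is a tableau counterpart of \cite[Theorem 4.12]{HMSS24}. Hafner \cite{Haf26} later simplified that diagram model, and greedy rook placements also underlie the snow diagrams of Pan and Yu \cite{PY23}. Our contribution is the proof of Theorem~\ref{thm:rooks}, by a two-column exchange and an induction on the largest letter. The tools are classical: sorting the rows of an array keeps its columns sorted \cite{GK72}, and alternating paths are used as in the theory of bipartite edge colorings and transversal matroids \cite{Sch03}. We prove what we need of both.

\medskip
\textbf{Outline of the paper.} Section~\ref{sec:background} fixes notation and states the tableau formula. Theorem~\ref{thm:rooks} is proved in Section~\ref{sec:rooks}, and Theorem~\ref{thm:main} in Section~\ref{sec:homogenized}. Section~\ref{sec:further} is a supplement in which we deduce Theorem~\ref{thm:further}.

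\section{Background}
\label{sec:background}

\subsection*{Conventions}
We write $[k]=\{1,\dots,k\}$, with $[0]=\emptyset$. The $i$-th unit vector is $e_i$, and $|\alpha|$ is the sum of the coordinates of $\alpha$. A partition $\lambda$ is identified with its Young diagram in English notation. The box $(q,j)$ lies in row $q$ and column $j$, and $\lambda'_j$ is the length of column $j$. A \textbf{corner} is a box with no box below it and none to its right.

\subsection*{Grothendieck polynomials}
Let $s_j$ be the transposition of $j$ and $j+1$, and let $\partial_jf=(f-s_jf)/(x_j-x_{j+1})$. The \textbf{Grothendieck polynomials} are determined by $\mathfrak G_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ for the longest permutation $w_0\in S_n$, together with
\[
\mathfrak G_w=\partial_j\bigl((1-x_{j+1})\mathfrak G_{ws_j}\bigr)\qquad\text{whenever } w(j)<w(j+1).
\]
If $\mathfrak G_w^{(k)}$ denotes the component of degree $k$, the \textbf{homogenization} of $\mathfrak G_w$ is
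\[
\widetilde{\mathfrak G}_w(x_1,\dots,x_n,z)=\sum_k \mathfrak G_w^{(k)}z^{\deg(\mathfrak G_w)-k}.
\]
The \textbf{support} $\supp(f)$ of a polynomial is the set of exponent vectors of its nonzero terms. A permutation is \textbf{vexillary} if it avoids the pattern $2143$.

\subsection*{Flagged set-valued tableaux}
A \textbf{flag} for $\lambda$ is a sequence of integers $0\le\phi_1\le\phi_2\le\dots\le n$, one for each row. We set $\phi_0=0$.

\begin{defn}
A \textbf{filling} $F$ of $(\lambda,\phi)$ places a nonempty set of letters $F(q,j)\subseteq[\phi_q]$ in each box $(q,j)$ of $\lambda$, so that no letter occurs twice in a column. Its \textbf{weight} $\wt(F)\in\ZZ^n$ counts the occurrences of each letter. An occurrence of a letter is \textbf{extra} if it is not the smallest in its box.

The filling is \textbf{column-strict} if $\max F(q,j)<\min F(q+1,j)$ whenever both boxes exist. It is a \textbf{flagged set-valued tableau}, or simply a \textbf{tableau}, if in addition $\max F(q,j)\le\min F(q,j+1)$ whenever both boxes exist.
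\end{defn}

\begin{thm}[{\cite[Theorem 5.8]{KMY09}}]
\label{thm:KMY}
For every vexillary $w\in S_n$, there are a partition $\lambda$ and a flag $\phi$ such that
\[
\mathfrak G_w=\sum_T(-1)^{|\wt(T)|-|\lambda|}x^{\wt(T)},
\]
where $T$ runs over the tableaux of $(\lambda,\phi)$.
\end{thm}

A proof by divided differences, in the conventions used here, is in \cite[Section 3]{Mat19} (take $\beta=-1$). The sign of a term depends only on its degree, so nothing cancels, and $\supp(\mathfrak G_w)$ is the set of weights of tableaux.

\subsection*{M-convexity}
A set $S\subseteq\ZZ^m$ is \textbf{M-convex} if it satisfies the following exchange axiom: whenever $\alpha,\beta\in S$ and $\alpha_i>\beta_i$, some index $k$ has $\alpha_k<\beta_k$ and
\[
\alpha-e_i+e_k\in S,\qquad \beta+e_i-e_k\in S.
\]
See \cite{Mur03} for the equivalent description by generalized permutahedra, which we will not use.

\section{Rook placements and supports of Grothendieck polynomials}
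\label{sec:rooks}

We prove Theorem~\ref{thm:rooks}. Sorting turns $R_\lambda$-fillings into tableaux (Lemma~\ref{lem:sort}). The converse rests on the fact that no rook placement produces a weight that $R_\lambda$ does not (Lemma~\ref{lem:greedy}). Fix a partition $\lambda$ and a flag $\phi$.

\begin{defn}
A \textbf{rook placement} is a set $R$ of boxes of $\lambda$, no two in the same row or column. We record it by letting $r_j$ be the row of the rook in column $j$, with $r_j=0$ if there is none. An \textbf{$R$-filling} is a filling in which every box outside $R$ holds exactly one letter. Let $W(R)$ be the set of weights of $R$-fillings.
\end{defn}

\begin{defn}
The \textbf{greedy placement} $R_\lambda$ is built by visiting the columns from right to left. In each column, put a rook in the lowest box whose row has no rook yet, if there is such a box.
\end{defn}

Note that \emph{$R_\lambda$ contains every corner of $\lambda$}, since the row of a corner meets no column to its right.

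\begin{example}
For $\lambda=(3,3,2)$, we have $R_\lambda=\{(2,3),(3,2),(1,1)\}$. For $w=1423$, Theorem~\ref{thm:KMY} holds with $\lambda=(2)$ and $\phi=(2)$. With the rook shaded, the $R_\lambda$-fillings are
\[
\begin{ytableau}1&*(rook)1\end{ytableau}\quad
\begin{ytableau}1&*(rook)2\end{ytableau}\quad
\begin{ytableau}2&*(rook)1\end{ytableau}\quad
\begin{ytableau}2&*(rook)2\end{ytableau}\quad
\begin{ytableau}1&*(rook)12\end{ytableau}\quad
\begin{ytableau}2&*(rook)12\end{ytableau}
\]
and their weights form the support of $\mathfrak G_{1423}=x_1^2+x_1x_2+x_2^2-x_1^2x_2-x_1x_2^2$.
\end{example}

\begin{lem}
\label{lem:sort}
Let $F$ be a filling.
\begin{enumerate}
\item Rewriting the letters of each column in increasing order, while keeping the size of each box, gives a column-strict filling.
\item If $F$ is column-strict and no letter is extra twice in the same row, then $\wt(F)$ is the weight of a tableau.
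\end{enumerate}
\end{lem}

\begin{proof}
(1) If the top $q$ boxes of a column hold $s$ letters, then the column has at least $s$ letters in $[\phi_q]$. Hence its $s$ smallest letters lie in $[\phi_q]$, and the flag is still obeyed.

(2) Let $N_q(i)$ be the number of boxes in row $q$ whose minimum is at most $i$. Then
\begin{equation}
\label{eq:count}
N_{q+1}(i)\le N_q(i-1),\qquad\text{with strict inequality if $i$ is extra in row $q$.}
\end{equation}
Indeed, every column counted on the left is counted on the right, and a column with an extra $i$ in row $q$ is counted only on the right.

Remove the extra letters and sort each row into weakly increasing order. If box $(q+1,j)$ now holds $i$, then $j\le N_{q+1}(i)\le N_q(i-1)$, so box $(q,j)$ holds a smaller letter. Thus we have a tableau. Now return each extra letter $i$ of row $q$ to the box $(q,N_q(i-1))$, which exists by~\eqref{eq:count}. This box has minimum less than $i$, any box to its right has minimum at least $i$, and by~\eqref{eq:count} any box below it has minimum greater than $i$. Since the extra letters of a row are distinct, the result is a tableau of weight $\wt(F)$.
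\end{proof}

The next lemma moves the lower of two rooks into the shorter of their columns.

\begin{lem}
\label{lem:swap}
Let $R$ be a rook placement, and suppose that $k<j$ and $r_j<r_k\le\lambda'_j$. Let $R'$ be the rook placement obtained by interchanging $r_k$ and $r_j$. Then $W(R)\subseteq W(R')$.
\end{lem}

\begin{proof}
Let $F$ be an $R$-filling, and let $A\subseteq[\phi_{r_k}]$ and $B\subseteq[\phi_{r_j}]$ be the sets of extra letters in columns $k$ and $j$. Take these letters out of their boxes and regard them as loose letters of their columns. For each $q\le\lambda'_j$, draw an arrow
\[
\min F(q,k)\longrightarrow\min F(q,j)
\]
on the vertex set $[n]$. Every letter is the tail of at most one arrow and the head of at most one arrow, and no letter of $A$ is a tail. So the component of each $a\in A$ is a path
\[
v_0\to v_1\to\dots\to v_p=a,\qquad p\ge0,
\]
and these paths are disjoint for distinct $a$. For each $a\in A$, do the following.
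\begin{enumerate}
\item[(i)] For every arrow of the path, swap the two entries that define it. Move the loose letter $a$ from column $k$ to column $j$.
\item[(ii)] If $v_0\in B$, move that loose letter from column $j$ to column $k$.
\end{enumerate}
Step (i) sends $v_0,\dots,v_p$ to column $j$ and $v_1,\dots,v_p$ to column $k$. Its net effect on the contents of the columns is to transfer $v_0$ from column $k$ to column $j$. Since $v_0$ is not a head, column $j$ already contained $v_0$ only if $v_0\in B$, and in that case step (ii) returns one copy. Hence no column has a repeated letter.

The swapped entries stay in their rows, so they obey the flag. The loose letters of column $k$ now lie in $B\subseteq[\phi_{r_j}]$; put them in box $(r_j,k)$, noting that there are none if $r_j=0$. The loose letters of column $j$ lie in $A\cup B\subseteq[\phi_{r_k}]$; put them in box $(r_k,j)$. This is an $R'$-filling of weight $\wt(F)$.
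\end{proof}

\begin{example}
Below, $(r_1,r_2)=(2,0)$, $A=\{4\}$, $B=\emptyset$, and the path is $1\to2\to4$.
\[
\begin{ytableau}1&2\\ *(rook)24&4\\ 5\end{ytableau}
\quad\longmapsto\quad
\begin{ytableau}2&1\\ 4&*(rook)24\\ 5\end{ytableau}
\]
\end{example}

\begin{lem}
\label{lem:greedy}
Every rook placement $R$ in $\lambda$ satisfies $W(R)\subseteq W(R_\lambda)$.
\end{lem}

\begin{proof}
Suppose that $R\ne R_\lambda$, and let $j$ be the rightmost column in which they differ. By the greedy rule, $R_\lambda$ has a rook $(q,j)$ with $q>r_j$. If $R$ has no rook in row $q$, replace $r_j$ by $q$. This loses no weights, because the extra letters of column $j$ can be moved down to box $(q,j)$. If $R$ has a rook $(q,k)$, then $k<j$, and we interchange $r_k$ and $r_j$ using Lemma~\ref{lem:swap}. In both cases we get a placement $R'$ with $W(R)\subseteq W(R')$ that agrees with $R_\lambda$ from column $j$ onward. Repeating this, we reach $R_\lambda$.
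\end{proof}

\begin{restateA}
For any partition $\lambda$ and flag $\phi$, the flagged set-valued tableaux and the $R_\lambda$-fillings of $(\lambda,\phi)$ have the same set of weights.
\end{restateA}

\begin{proof}[Proof of Theorem~\ref{thm:rooks}]
Sorting the columns of an $R_\lambda$-filling gives a column-strict $R_\lambda$-filling. All extra letters of a row lie in one box, so Lemma~\ref{lem:sort}(2) provides a tableau of the same weight.

For the converse we use induction on $n$, for all shapes and flags at once. When $n=0$, only the empty shape has a tableau. Let $n\geq1$ and let $T$ be a tableau. A box of $T$ containing $n$ has no box below it, and every box to its right equals $\{n\}$. Therefore, erasing all copies of $n$ leaves a tableau $T'$ of some partition shape $\mu\subseteq\lambda$, with flag $\min(\phi_q,n-1)$, and each box that contained $n$ is either outside $\mu$ or a corner of $\mu$.

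By induction, there is an $R_\mu$-filling of $\mu$ with this smaller flag and with weight $\wt(T')$. Put each erased $n$ into this filling, in the box that it came from. Each column receives at most one $n$, so we obtain a filling of $(\lambda,\phi)$ of weight $\wt(T)$. The boxes outside $\mu$ hold one letter each, and the corners of $\mu$ belong to $R_\mu$. Hence this is an $R_\mu$-filling, where $R_\mu$ is now viewed as a rook placement in $\lambda$. By Lemma~\ref{lem:greedy}, $\wt(T)\in W(R_\lambda)$.
\end{proof}

\section{M-convexity of homogenized Grothendieck polynomials}
\label{sec:homogenized}

We verify the exchange axiom for the fillings of any rook placement (Proposition~\ref{prop:exchange}) and conclude Theorem~\ref{thm:main}.

\begin{prop}
\label{prop:exchange}
For any rook placement $R$ and integer $d$, the set
\[
S=\{(\alpha,d-|\alpha|)\colon\alpha\in W(R)\}\subseteq\ZZ^{n+1}
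\]
is M-convex.
\end{prop}

\begin{proof}
Give every box one main slot, and give every box of $R$ a further $n$ spare slots. Changing $d$ only translates $S$, so we may take $d$ to be the number of slots. A \emph{labeling} assigns to each slot in row $q$ a letter of $[\phi_q]$, except that a spare slot may instead receive the blank symbol $n+1$; no letter of $[n]$ may occur twice in a column. Discarding blanks maps the labelings onto the $R$-fillings. Thus $S$ is the set of weights of labelings, with blanks counted in the last coordinate.

Let $f$ and $g$ be labelings of weights $\alpha,\beta\in S$, and suppose that $\alpha_i>\beta_i$. Say that a slot $t$ \emph{follows} a slot $s$ if they lie in the same column and $g(s)=f(t)\in[n]$. Each slot follows at most one slot and is followed by at most one, so the slots split into cycles and maximal chains. Interchanging the values of $f$ and $g$ on any union of these chains gives two labelings. Indeed, a repeated letter in a column would require one slot to follow another, with exactly one of the two in the union.

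For each chain $s_1,\dots,s_p$, draw an arrow from $u=f(s_1)$ to $v=g(s_p)$ on the vertex set $[n+1]$. Interchanging $f$ and $g$ on this chain adds $e_v-e_u$ to $\alpha$ and subtracts it from $\beta$. Cycles contribute nothing to $\alpha-\beta$, so at every vertex $v$ the outdegree minus the indegree is $\alpha_v-\beta_v$.

Start at $i$ and walk along unused arrows until no move is possible, say at the vertex $k$. As $i$ has more outgoing than incoming arrows, $k\neq i$. The walk has entered $k$ once more than it has left, and has used every arrow leaving $k$, so $\alpha_k<\beta_k$. Interchanging $f$ and $g$ on the chains used by the walk gives labelings of weights $\alpha-e_i+e_k$ and $\beta+e_i-e_k$.
\end{proof}

\begin{restateB}
For vexillary $w\in S_n$, the support of $\widetilde{\mathfrak G}_w$ is M-convex, and so is the support of every homogeneous component of $\mathfrak G_w$.
\end{restateB}

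\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:KMY} and~\ref{thm:rooks} give $\supp(\mathfrak G_w)=W(R_\lambda)$. Proposition~\ref{prop:exchange}, with $d=\deg(\mathfrak G_w)$, then shows that $\supp(\widetilde{\mathfrak G}_w)$ is M-convex. If $\alpha$ and $\beta$ come from the same homogeneous component, then $\alpha_{n+1}=\beta_{n+1}$. So the indices $i$ and $k$ of an exchange lie in $[n]$, and the exchange stays in that component.
\end{proof}

\section{Top degree components and bubbling diagrams}
\label{sec:further}

We deduce Theorem~\ref{thm:further} from the equality $\supp(\mathfrak G_w)=W(R_\lambda)$. Throughout, $w$ is vexillary and $(\lambda,\phi)$ is as in Theorem~\ref{thm:KMY}.

A \textbf{diagram} $D$ is a finite list of columns $D_j\subseteq[n]$, and $\wt(D)_i$ is the number of columns containing $i$. Write $C\le D$ if, for each $j$, the sets $C_j$ and $D_j$ have the same size and the increasing list of $C_j$ is entrywise at most that of $D_j$. The \textbf{Rothe diagram} $D(w)$ has columns $D(w)_j=\{i<w^{-1}(j)\colon w(i)>j\}$. Let $\chi_D$ be the dual character of the flagged Weyl module of $D$. We need only two standard facts about it, the second due to Kra\'skiewicz and Pragacz; see \cite{FMS18} for both:
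\begin{equation}
\label{eq:chi}
\supp(\chi_D)=\{\wt(C)\colon C\le D\},\qquad \chi_{D(w)}=\mathfrak S_w.
\end{equation}

\begin{defn}[{\cite[Section 3]{HMSS24}}]
Label the squares in each column of $D(w)$ by $1,2,\dots$ from the top, and call them live. A \textbf{bubbling move} raises a live square, with its label, into an empty position directly above it. A \textbf{K-bubbling move} does the same and leaves a dead square with the same label in the vacated position. It is allowed only if that row has no dead square with this label yet. The set $\BD(w)$ consists of all diagrams reachable from $D(w)$ by such moves. Their weights count both live and dead squares.
\end{defn}

In \cite{HMSS24}, a square in row $i$ with label $q$ is marked instead by its \emph{rank} $i-q$.

For $1\le q\le\ell\le\lambda'_1$, set
\[
m^\ell_q=q+\min_{q\le p\le\ell}(\phi_p-p),\qquad M_\ell=\{m^\ell_1<\dots<m^\ell_\ell\}.
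\]
A strictly increasing column of $\ell$ nonempty boxes obeys the flag if and only if, for all $q$, the letters in its $q$-th box are at most $m_q^\ell$.

\begin{lem}
\label{lem:columns}
Up to order, the nonempty columns of $D(w)$ are the columns of the diagram $M=(M_{\lambda'_1},M_{\lambda'_2},\dots)$.
\end{lem}

\begin{proof}
The elements of lowest degree in $W(R_\lambda)$ come from fillings with no extra letters, so $\supp(\mathfrak S_w)=\{\wt(C)\colon C\le M\}$. By~\eqref{eq:chi}, each of $\wt(M)$ and $\wt(D(w))$ is therefore the unique maximizer of $\sum_i i\alpha_i$ on $\supp(\mathfrak S_w)$, and the two weights agree. If the columns of a diagram of weight $\alpha$ are nested, then its $j$-th largest column is $\{i\colon\alpha_i\ge j\}$. So it suffices to show that both diagrams have nested columns.

If $j<k$, $i\in D(w)_j\setminus D(w)_k$, and $i'\in D(w)_k\setminus D(w)_j$, then $w$ has the pattern $2143$ in positions $i<w^{-1}(j)<i'<w^{-1}(k)$. Hence the columns of $D(w)$ are nested. For $M$, let $q<\ell$ and $c=\phi_\ell-\ell$. Since $\phi_{\ell-1}\le\phi_\ell$, we have $m_q^{\ell-1}-q\le c+1$. If equality holds, then $m_q^{\ell-1}=m^\ell_{q+1}$, and otherwise $m_q^{\ell-1}=m_q^\ell$. Thus $M_{\ell-1}\subseteq M_\ell$.
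\end{proof}

\begin{restateC}
For vexillary $w\in S_n$:
\begin{enumerate}
\item the top degree component of $\mathfrak G_w$ has the same support as $\chi_D$ for some diagram $D$;
\item the support of $\mathfrak G_w$ is the set of weights of the bubbling diagrams in $\BD(w)$.
\end{enumerate}
\end{restateC}

\begin{proof}[Proof of Theorem~\ref{thm:further}]
(1) The columns of an $R_\lambda$-filling are independent, so the filling has top degree exactly when each column holds as many letters as it can. This fixes the size of every box. By Lemma~\ref{lem:sort}(1), the possible contents $\{c_1<c_2<\cdots\}$ of column $j$ are then described by one upper bound for each $c_t$. Such sets are closed under entrywise maximum, so there is a largest one $D_j$. The top degree weights are the $\wt(C)$ with $C\le D=(D_1,D_2,\dots)$, and we apply~\eqref{eq:chi}.

(2) Match the nonempty columns of $D(w)$ with the columns of $\lambda$ by Lemma~\ref{lem:columns}. Given a diagram in $\BD(w)$, let $F(q,j)$ be the set of rows in which column $j$ has a square labeled $q$. Squares only rise and never pass each other, so $F$ is a column-strict filling. Its extra letters are the dead squares, and the restriction on K-bubbling says that no letter is extra twice in a row of $F$. By Lemma~\ref{lem:sort}(2), $\wt(F)\in\supp(\mathfrak G_w)$.

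Conversely, every element of $\supp(\mathfrak G_w)$ is the weight of a column-strict $R_\lambda$-filling $F$. In each column $j$, for $q=1,2,\dots$ in turn, raise the live square labeled $q$ from row $m_q^{\lambda'_j}$ to row $\min F(q,j)$, using a K-bubbling move exactly when it leaves a row belonging to $F(q,j)$. The positions it enters are empty because $F$ is column-strict. The K-bubbling moves are allowed because dead squares labeled $q$ arise only in the column of the rook in row $q$. The resulting diagram lies in $\BD(w)$ and has weight $\wt(F)$.
\end{proof}

\end{document}
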